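\documentclass{amsart}
\usepackage{fullpage,amssymb}
\def\pq{\mathcal{Q}}
\def\pp{\mathcal{P}}
\def\pu{\mathcal{U}}
\def\pv{\mathcal{V}}
\def\pw{\mathcal{W}}
\def\bO{\mathcal{O}}
\def\jx{\langle x\rangle}
\def\nn{\mathfrak{n}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\title{Large-degree asymptotics of rational Painlev\'e-II functions:\\ a direct approach to edges and corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The poles of a rational Painlev\'e-II function of large degree fill a curvilinear triangle. Buckingham and Miller showed by Riemann-Hilbert analysis that the function is approximated by trigonometric sums along the edges of this triangle, and by the tritronqu\'ee solution of Painlev\'e-I at its corners. We derive both results, with their error estimates, from the differential equation. The corner requires one contraction argument, based on a maximum principle along vertical lines. Along an edge we compare with a B\"acklund transform of the Hastings-McLeod solution. The ratio of tau functions is entire in a parameter, and a rough growth bound allows its Taylor coefficients to be read off from the bilinear equation.
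\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the rational solutions of the Painlev\'e-II equation
\begin{equation}\label{PII}
p_{yy}=2p^3+\tfrac23yp-\tfrac23m
\end{equation}
and of the system
\begin{equation}\label{coupled}
u_{yy}+2u^2v+\tfrac13yu=0,\qquad v_{yy}+2uv^2+\tfrac13yv=0
\end{equation}
when $m$ is a large positive integer. Starting from $\pu_0:=1$ and $\pv_0:=-y/6$, the recursion
\begin{equation}\label{recursion}
\pu_{m+1}:=-\frac y6\pu_m-\frac{(\pu_m')^2}{\pu_m}+\frac12\pu_m'',\qquad \pv_{m+1}:=\frac1{\pu_m}
\end{equation}
produces rational solutions $(\pu_m,\pv_m)$ of \eqref{coupled}. The rational solution of \eqref{PII} is $\pp_m:=\pu_m'/\pu_m$, and we also put $\pq_m:=\pv_m'/\pv_m$. Set
\[
N:=m-\tfrac12,\qquad \epsilon:=N^{-1},\qquad x:=N^{-2/3}y.
\]
As $m\to\infty$ the zeros and poles fill a curvilinear triangle $T$ in the $x$-plane, with corners at $x_c:=-(9/2)^{2/3}$ and $x_ce^{\pm2\pi i/3}$.

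Asymptotic formulae away from $\partial T$ are due to Buckingham and Miller \cite{BM1}; see also Bertola and Bothner \cite{BB} and the survey \cite{MS}. The transition across $\partial T$ was described in \cite{BM2}. That proof, the only one we know of, begins with a Riemann-Hilbert representation from \cite{BM0} and its deformations in \cite{BM1}. It then uses two $g$-functions, parametrices of Airy, Hermite and Painlev\'e-I type, a further parametrix for the error, and a conformal map obtained from a differential equation in a Banach space. The proof below needs none of these.

\subsection{Results}
We prove the three theorems of \cite{BM2} and keep their numbering. By rotational symmetry, one edge and one corner suffice. Both are treated with one scalar equation, \eqref{psi-eq}, and one existence lemma, Lemma~\ref{lem:shadow}.

The edge is the subject of \S\ref{sec:edge}. Theorems~\ref{thm:UV} and \ref{thm:PQ} give $\pu_m,\pv_m$ and $\pp_m,\pq_m$ with error $\bO(m^{-1})$, up to a depth $\bO(m^{-1}\log m)$ inside $T$, and hence across any fixed number of rows of poles. The saving comes from never following the solution accurately through these rows. We follow it only well enough to bound a tau function up to a factor $m^{1/4}$. The positions of the rows and the error $\bO(m^{-1})$ then come from a three-term relation between Taylor coefficients. Two details of the statements in \cite{BM2} need correction: the sums must be truncated, and the error for $\pv_m$ is a relative one when $x$ is unbounded. See Remark~\ref{rem:corrections}.

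The corner is the subject of \S\ref{sec:corner}, which is independent of \S\ref{sec:edge}. Theorem~\ref{thm:corner} expresses all four functions through the tritronqu\'ee solution and its Hamiltonian when $x-x_c=\bO(m^{-4/5})$.

We quote three classical facts, none of which involves a large parameter.
\begin{itemize}
\item[(F1)] Every local solution of Painlev\'e-I or Painlev\'e-II extends meromorphically to $\mathbb C$ \cite{GLS}.
\item[(F2)] The equation $u''=2u^3+su$ has exactly one real solution on $\mathbb R$ with $u\to0$ as $s\to+\infty$ and $u\sim(-s/2)^{1/2}$ as $s\to-\infty$. It satisfies $u\sim\Ai(s)$ as $s\to+\infty$ \cite{HM}.
\item[(F3)] The equation $Y''=6Y^2+t$ has exactly one solution, the real \emph{tritronqu\'ee} solution, such that
\[
Y(t)=Y_0(t)+\bO(t^{-2}),\qquad Y_0(t):=-(-t/6)^{1/2},
\]
as $t\to\infty$ in closed subsectors of $|\arg(-t)|<4\pi/5$ \cite{JK,Kap04}.
\end{itemize}
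Fact (F2) serves to fix one numerical constant on the edge. Fact (F3) defines the function appearing in Theorem~\ref{thm:corner}.

\subsection{Related work}
The degeneration of Painlev\'e-II to Painlev\'e-I is classical; see \cite{Kap97}, and \cite{Kis} for formal matched expansions. Contraction about an approximate solution is used for Painlev\'e-I in \cite{CHT}, and the inequality behind our maximum principle is Kato's \cite{Kato}. Locating arrays of poles by treating a small exponential as a second variable is an idea of Costin and Costin \cite{CC}. Tau functions and their bilinear equations are taken from the standard theory \cite{Oka}. Our series \eqref{series} is a one-sided, large-parameter analogue of the expansions proposed in \cite{BLMST}.

Our comparison solution is a generalized Hastings-McLeod function \cite{CKV}. For large half-integer parameter these functions were studied by Riemann-Hilbert methods in \cite{SB}. B\"acklund transformations are used to transport exponentially small terms in \cite{KapHM}, and, together with generalized Hastings-McLeod functions, to fix connection constants in \cite{ILTZ}. The division of an orbit into saddle passages and homoclinic excursions in \S\ref{app:growth} is familiar from the theory of separatrix crossing \cite{CET}. No result from the works in this subsection is assumed below.

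\subsection{Notation}
We write $\jx:=(1+|x|^2)^{1/2}$, $\rho:=|x-x_c|$, $D:=\epsilon\,d/dx$, and
\[
\mathcal S_\sigma:=\{x:|\arg x|<\pi/3-\sigma\},\qquad z_c:=-6^{-1/3},\qquad h_c:=\tfrac{\sqrt3}2|x_c|.
\]
Thus $\pm h_c$ are the imaginary parts of the nonreal corners. The functions $\pu_m,\pv_m,\pp_m,\pq_m$ are always evaluated at $y=N^{2/3}x$. Unless $m$ is said to be fixed, the positive constants $C$, $c_0$ and those implied by $\bO$ and $\asymp$ do not depend on $m$ or $x$.

\section{Equilibria and nearby solutions}
\subsection{An equation for the product $\pu_m\pv_m$}
Induction in \eqref{recursion} gives, for fixed $m$,
\begin{equation}\label{large-y}
\pu_m=(-y/6)^m(1+\bO(y^{-3})),\qquad \pw_m:=\pu_m\pv_m=-y/6+\bO(y^{-2}),\qquad y\to\infty.
\end{equation}
The Wronskian $\pu_m'\pv_m-\pu_m\pv_m'$ is constant by \eqref{coupled}, and equals $-N/3$ by \eqref{large-y}. Hence $(P,W)=(\pp_m,\pw_m)$ solves
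\begin{equation}\label{PW}
P_y=-P^2-2W-\tfrac13y,\qquad W_y=2PW+\tfrac13N.
\end{equation}
Eliminating $W$ gives \eqref{PII}. For any solution of \eqref{PW} put $Q:=W_y/W-P$. Direct substitution shows that the invertible B\"acklund transformation
\begin{equation}\label{down}
\widetilde P:=-Q=-P-\frac N{3W},\qquad \widetilde W:=-W-\widetilde P^2-\tfrac13y
\end{equation}
lowers $N$ by one. It takes $(\pp_m,\pw_m)$ to $(\pp_{m-1},\pw_{m-1})$, since $\pv_m=1/\pu_{m-1}$.

If we instead eliminate $P$ and write $W=-N^{2/3}\psi(x)^2$, then \eqref{PW} becomes the Ermakov form of Painlev\'e-XXXIV,
\begin{equation}\label{psi-eq}
D^2\psi=F(\psi,x):=2\psi^3-\frac{x\psi}3-\frac1{36\psi^3},
\end{equation}
together with
\begin{equation}\label{PQ}
\epsilon^{1/3}P=\frac{D\psi}\psi+\frac1{6\psi^2},\qquad \epsilon^{1/3}Q=\frac{D\psi}\psi-\frac1{6\psi^2}.
\end{equation}

\subsection{The equilibrium and related functions}
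The zeros of $F(\cdot,x)$ are $\psi_0:=(6z)^{-1/2}$, where $z=z(x)$ solves
\begin{equation}\label{cubic}
3z^3+xz=1.
\end{equation}
Given a branch of $z$, define
\begin{equation}\label{defs}
r^2:=F_\psi(\psi_0,x)=6z^2+\tfrac23x,\quad q:=\frac{2z+r}{2z-r},\quad \phi:=\tfrac23xr-\log(-q),\quad \mu:=-2z^3-\log(6z).
\end{equation}
When $z>0$ we take $\psi_0,r>0$ and real logarithms. From \eqref{cubic} one finds
\begin{equation}\label{identities}
r^2-4z^2=\frac2{3z},\qquad z'=-\frac{2z}{3r^2},\qquad \phi'=r,\qquad \mu'=z,\qquad \psi_0^2e^{-\mu}=e^{2z^3}.
\end{equation}

\begin{lemma}\label{lem:geometry}
\begin{itemize}
\item[(a)] The root $z=x^{-1}+\bO(x^{-4})$ is analytic for $|x|>|x_c|$. Near $x_c$ it is a convergent power series in $(x_c-x)^{1/2}$ beginning $z_c+\frac13(x_c-x)^{1/2}$. For $\Re x<x_c$ it satisfies $\Re(-r^2)\ge c_0\min(1,\rho^{1/2})$.
\item[(b)] The root that is positive on $\mathbb R$ is analytic for $|\Im x|<h_c$. On every narrower strip it satisfies $\Re (r^2)\ge c_0$.
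\item[(c)] These two roots fit together to an analytic function on $\mathcal S_0$. Given $\sigma>0$, there is $h<h_c$ such that every $x\in\mathcal S_\sigma$ with $\pm\Im x\ge h$ satisfies $\Re(xe^{\mp i\pi/3})\ge|x_c|+c_0$ and $\Re\phi\ge c_0|x|^{3/2}$.
\end{itemize}
\end{lemma}
The proof is in \S\ref{app:geometry}. The edge of $T$ in $\mathcal S_0$ is the curve $\Re\phi=0$.

\subsection{Solutions near the equilibrium}
The signs in Lemma~\ref{lem:geometry} give the linearization of \eqref{psi-eq} a maximum principle, along vertical lines in the half-plane and along horizontal lines in the strip. This yields the following lemma, proved in \S\ref{app:shadow}.

\begin{lemma}\label{lem:shadow}
Let $\Omega$ be an open strip or half-plane that is a union of lines $x=x_0+e^{i\vartheta}s$, $s\in\mathbb R$. Suppose that $z$ is analytic and $\lambda:=\Re(e^{2i\vartheta}r^2)>0$ on $\Omega$. Let $\chi$ be analytic and let $\omega$ be smooth and bounded, with $0<\omega\le|\chi|/2$. Assume that on $\Omega$
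\begin{itemize}
\item[(i)] $|D^2\chi-F(\chi,x)|\le\lambda\omega/4$,
\item[(ii)] $\epsilon^2\omega_{ss}\le\lambda\omega/2$,
\item[(iii)] $|F_\psi(\chi+v,x)-r^2|\le\lambda/4$ whenever $|v|\le\omega$.
\end{itemize}
Then \eqref{psi-eq} has exactly one analytic solution on $\Omega$ with $|\psi-\chi|\le\omega$.
\end{lemma}

Let $\psi_m$ be the branch of $(-\epsilon^{2/3}\pw_m)^{1/2}$ that is asymptotic to $\psi_0$ at infinity, where $z\sim1/x$.

\begin{proposition}\label{prop:outer}
Fix $x_1<x_c$ and $h<h_c$. For large $m$, equation \eqref{psi-eq} has an analytic solution $\psi=\psi_0+\bO(\epsilon^2\jx^{-3/2})$ on the half-plane $\Re x<x_1$, and another on the strip $|\Im x|<h$. The first is $\psi_m$. The second, denoted $\psi^\sharp$, is real on $\mathbb R$.
\end{proposition}
\begin{proof}
Take $\chi=\psi_0$ and $\omega=C\epsilon^2\jx^{-3/2}$. On both domains $\lambda\ge c_0$ and $\psi_0''=\bO(\jx^{-3/2})$, so (i) holds for large $C$. Also $c_0\jx^{-1/4}\le|\psi_0|=\bO(\jx^{1/2})$, so $F_{\psi\psi}=12\psi-\frac13\psi^{-5}=\bO(\jx^{5/4})$ for $|\psi-\psi_0|\le\omega$. Thus (ii) and (iii) hold for small $\epsilon$. Reality follows from uniqueness.

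For fixed $m$, \eqref{large-y} gives $\psi_m-\psi_0=\bO(x^{-5/2})$. Hence $|\psi_m-\chi|\le\omega$ on a half-plane far to the left, and uniqueness there identifies the first solution with $\psi_m$.
\end{proof}

By uniqueness $\psi^\sharp$ does not depend on $h$ for large $m$, so Cauchy's estimates apply to these bounds. To either solution we attach the functions
\begin{equation}\label{U-exact}
U:=(-1)^mN^{2m/3}e^{m\mu+z^3}\frac\psi{\psi_0}e^J,\qquad V:=\frac WU,\qquad J:=N\int_\infty^x\Big(\frac1{6\psi^2}-z\Big)dx.
\end{equation}
The path is horizontal, and comes from the left in the half-plane and from the right in the strip. By \eqref{PQ} and \eqref{identities}, $U_y/U=P$ and $V_y/V=Q$. Moreover $U\sim(-y/6)^m$ at the start of the path. So in the half-plane $(U,V)=(\pu_m,\pv_m)$. The functions attached to $\psi^\sharp$ are written $U_m^\sharp,V_m^\sharp,P_m^\sharp,Q_m^\sharp,W_m^\sharp$.

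On the half-plane, and on the half-strip
\[
\Pi:=\{x:\Re x>-1,\ |\Im x|<h\},
\]
Proposition~\ref{prop:outer} gives $J=\bO(\epsilon)$. Therefore, on these two domains,
\begin{equation}\label{outer}
\begin{aligned}
m^{-2m/3}e^{-m\mu}U&=(-1)^me^{z^3-1/3}(1+\bO(\epsilon)),& m^{-1/3}P&=z+\bO(\epsilon),\\
m^{2(m-1)/3}e^{m\mu}V&=(-1)^{m+1}\frac{e^{1/3-z^3}}{6z}(1+\bO(\epsilon)),\qquad& m^{-1/3}Q&=-z+\bO(\epsilon).
\end{aligned}
\end{equation}

\section{Analysis along an edge of $T$}\label{sec:edge}
The rows of poles will be described by the functions
\begin{equation}\label{wn}
w_0:=(-1)^m\Big(\frac{\epsilon}{36\pi zr^5}\Big)^{1/2}e^{-\phi/\epsilon},\qquad w_n:=n!\Big(-\frac{\epsilon}{18zr^5}\Big)^nw_0,
\end{equation}
where the square root is positive on $\mathbb R$. We also put $E:=r^2w_0/(2\psi_0)$, which is a constant multiple of the WKB expression $r^{-1/2}e^{-\phi/\epsilon}$.

\subsection{Comparison with the Hastings-McLeod solution}
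\begin{lemma}\label{lem:HM}
For each fixed large $m$, the map \eqref{down} takes $(P_m^\sharp,W_m^\sharp)$ to $(P^\sharp_{m-1},W^\sharp_{m-1})$, and $\psi_m-\psi^\sharp\sim E$ as $x\to+\infty$.
\end{lemma}
\begin{proof}
Call a solution of \eqref{PW} \emph{admissible} if it is real and pole-free on $\mathbb R$, with $P\to0$ and $W\sim-y/6$ at $+\infty$, and $P\sim(-y/3)^{1/2}$ at $-\infty$. Proposition~\ref{prop:outer} and \eqref{PQ} show that $(P_m^\sharp,W_m^\sharp)$ is admissible.

If $N>0$, then \eqref{down} preserves admissibility. Indeed, $W$ is negative near $+\infty$ and $W_y=N/3>0$ at any zero, so $W$ has no real zero and no pole is created. The conditions at $+\infty$ are immediate. For the condition at $-\infty$, put $I:=\exp(-2\int_0^yP)$. Then $(WI)_y=NI/3$, and l'H\^opital's rule, with denominator $(-y/3)^{-1/2}I$, gives $W\sim-N/(6P)$. Hence $\widetilde P\sim P$.

We thus obtain admissible solutions $(P_j,W_j)$ for $j=m,m-1,\dots,0$. By (F2), $P_0(y)=\alpha u(\alpha y)$ with $\alpha=(2/3)^{1/3}$. This does not depend on $m$, and \eqref{down} is invertible, which proves the first claim.

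Put $\delta P_j:=\pp_j-P_j$ and $\delta W_j:=\pw_j-W_j$, and let $y\to+\infty$. Integrating $u''\sim\Ai''$ gives $u'\sim\Ai'$. Therefore
\[
\delta W_0=\tfrac12(P_0'+P_0^2)\sim-\frac{(2/3)^{3/4}}{4\sqrt\pi}\,y^{1/4}e^{-(2y/3)^{3/2}},\qquad \delta P_0=o(\delta W_0).
\]
By \eqref{down}, $\delta W_j=-\delta W_{j-1}+o(\delta P_{j-1})$ and $\delta P_j=-\delta P_{j-1}+o(\delta W_j)$. By induction, $\delta P_j=o(\delta W_0)$ and $\delta W_j\sim(-1)^j\delta W_0$. Since $z\sim1/x$, $r^2\sim2x/3$ and $\phi=(2x/3)^{3/2}+o(1)$, the case $j=m$ reads $\psi_m^2-(\psi^\sharp)^2\sim r^2w_0$.
\end{proof}

\subsection{A one-parameter family of tau functions}
For a solution of \eqref{psi-eq} write $\Psi:=-\psi^2=\epsilon^{2/3}W$.

\begin{lemma}\label{lem:family}
There is $\eta>0$ such that, for large $m$, there is an analytic function $\tau(x;c)$ on $\Pi\times\mathbb C$ with the following properties. For each $c$, the function $\Psi=\Psi^\sharp+D^2\log\tau$ comes from a solution of \eqref{PW}, which is the rational solution when $c=1$. Moreover,
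\begin{equation}\label{small-tau}
\log\tau=-cw_0\big(1+\bO(\epsilon+|cE|)\big)\qquad\text{wherever }|cE|<\eta.
\end{equation}
\end{lemma}
\begin{proof}
On $\Pi$ we have $|\psi_0|\asymp|r|\asymp\jx^{1/2}$ and $\Re r\ge|r|/\sqrt2$. If $g=z^ar^be^{-j\phi/\epsilon}$ with fixed $a$, $b$ and $j\ge1$, then $Dg=-jrg(1+\bO(\epsilon))$. Thus $|g|$ decreases along horizontal rays, and on such rays
\begin{equation}\label{laplace}
\int_x^\infty|rg|\,|d\xi|=\bO(\epsilon|g(x)|),\qquad \int_x^\infty rg\,d\xi=\frac\epsilon jg(x)(1+\bO(\epsilon)).
\end{equation}

Substitute $\psi=\psi^\sharp+E\kappa$ in \eqref{psi-eq}. The result is $D(E^2D\kappa)=E\,G(x,E\kappa)$, where
\[
G(x,v):=F(\psi^\sharp+v,x)-F(\psi^\sharp,x)-\big(r^2+\epsilon^2r^{1/2}(r^{-1/2})''\big)v.
\]
Here $G(x,0)=0$, and $G_v=\bO(\epsilon^2\jx^{-1}+\jx^{1/2}|v|)$ for small $v$ by Proposition~\ref{prop:outer}. By variation of constants, the solutions with $\kappa\to c$ at $+\infty$ are the bounded solutions of
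\[
\kappa(x)=c+\int_x^\infty\frac{1-e^{2(\phi(x)-\phi(\xi))/\epsilon}}{2\epsilon\,r(\xi)E(\xi)}\,G\big(\xi,E(\xi)\kappa(\xi)\big)\,d\xi.
\]
On functions with $|\kappa|\le2|c|$, the right side at $x$ has Lipschitz constant $\bO(\epsilon+|cE(x)|)$ in the supremum norm, by \eqref{laplace}. For small $\eta$, iteration therefore gives a solution $\kappa=c(1+\bO(\epsilon+|cE|))$, analytic in $(x,c)$ on $\{|cE|<\eta\}$ and unique on each ray. For $c=1$ it gives $\psi_m$, by Lemma~\ref{lem:HM}.

Now $\Psi-\Psi^\sharp=-cr^2w_0(1+\bO(\epsilon+|cE|))$. Define $\log\tau$ by integrating twice from $+\infty$. Then \eqref{small-tau} follows from \eqref{laplace}.

By (F1), $P$ is meromorphic. At a pole, \eqref{PII} forces $P=\pm(y-y_0)^{-1}+\bO(y-y_0)$. By \eqref{PW}, $\Psi$ is then either regular or equal to $-\epsilon^2(x-x_0)^{-2}+\bO(1)$. So $\tau(\cdot\,;c)$ extends analytically to $\Pi$, with simple zeros at the poles of $\Psi$. Analytic dependence on initial data makes $\tau$ jointly analytic in $(x,c)$ along pole-free paths. Cauchy's formula on small circles in $x$ extends this to the remaining points.
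\end{proof}

We need two differential equations for $f:=\log\tau$. Let $\mathfrak h:=-(D\psi)^2+\psi^4-\frac13x\psi^2+\frac1{36}\psi^{-2}$. Then \eqref{psi-eq} gives $\mathfrak h'=\Psi/3$ and
\[
D^2\Psi=-6\Psi^2-\tfrac43x\Psi+2\mathfrak h,\qquad (D\Psi)^2=-4\Psi^3-\tfrac43x\Psi^2+4\mathfrak h\Psi+\tfrac19.
\]
We have $\mathfrak h-\mathfrak h^\sharp=\frac13\epsilon Df$, because both sides have the same derivative and vanish at $+\infty$. Put $R:=-12\Psi^\sharp-\frac43x=r^2+\bO(\epsilon^2)$. Subtracting the equations for $\Psi^\sharp$ from those for $\Psi$ gives
\begin{align}
D^4f&=RD^2f-6(D^2f)^2+\tfrac23\epsilon Df,\label{E1}\\
(D^3f)^2&=R(D^2f)^2-4(D^2f)^3+\epsilon\Big[\tfrac43(\Psi^\sharp+D^2f)Df+2\epsilon(\Psi^\sharp)''D^2f-2(\Psi^\sharp)'D^3f\Big].\label{E2}
\end{align}

\subsection{The product formula}
The only information we need from inside $T$ is the following upper bound.

\begin{lemma}\label{lem:growth}
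Let $X\subset\Pi$ be compact and let $K\ge1$ be an integer. For large $m$,
\[
|\tau(x;c)|\le\epsilon^{-K(K+1)/2-1/4}\qquad\text{whenever }x\in X\text{ and }|cw_0(x)|\le\epsilon^{-K}.
\]
\end{lemma}
The proof is in \S\ref{app:growth}. It shows that the slope of $\log|\tau|$ as a function of $\log|cw_0|$ rises by about $1$ at each row of poles, and that successive rows are at least about $\log(1/\epsilon)$ apart.

\begin{proposition}\label{prop:product}
Fix an integer $L\ge0$. For $x$ in a compact subset of $\Pi$ with $w_0=\bO(\epsilon^{-L})$,
\[
\tau(x;1)=\prod_{n=0}^L(1-w_n)+\bO\Big(\epsilon\prod_{n=0}^L(1+|w_n|)\Big).
\]
\end{proposition}
\begin{proof}
All estimates here are locally uniform in $\Pi$. Put $e_0:=1$ and $e_k:=w_0w_1\cdots w_{k-1}$, so that $|e_k|\asymp\epsilon^{k(k-1)/2}|w_0|^k$ for fixed $k$. Define analytic functions $\beta_k$ by
\begin{equation}\label{series}
\tau(x;c)=\sum_{k=0}^\infty(-c)^k\beta_k(x)e_k(x).
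\end{equation}
By \eqref{small-tau}, $\beta_0=1$ and $\beta_1=1+\bO(\epsilon)$. Lemma~\ref{lem:growth} and Cauchy's inequality give, for all $k$,
\begin{equation}\label{cauchy}
|\beta_ke_k|\le\epsilon^{-K(K+1)/2-1/4}(\epsilon^K|w_0|)^k.
\end{equation}
Taking $K=k$ shows that each $\beta_k$ is $\bO(\epsilon^{-1/4})$.

Suppose that each $\beta_j$ is $\bO(\epsilon^{-a})$; the same is then true of its derivatives. Multiplied by $\tau^2$, equation \eqref{E1} becomes the bilinear equation
\[
\tau D^4\tau-4D\tau D^3\tau+3(D^2\tau)^2-R\big(\tau D^2\tau-(D\tau)^2\big)-\tfrac23\epsilon\tau D\tau=0.
\]
Take the coefficient of $c^{2k}$, $k\ge1$, and divide by $e_k^2$. We have $D\log e_k=-kr+\bO(\epsilon)$ and $D^2\log e_k=-k\epsilon r'+\bO(\epsilon^2)$. Up to $\bO(\epsilon^{2-2a})$, the pairs of indices contribute as follows.
\begin{itemize}
\item The pair $(k,k)$ gives $k\epsilon(r^2r'+\frac23r)\beta_k^2$, which equals $\frac{2k\epsilon}{3zr}\beta_k^2$ by \eqref{identities}.
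\item The pairs $(k\mp1,k\pm1)$ together give $(16-4)r^4\frac{w_k}{w_{k-1}}\beta_{k-1}\beta_{k+1}=-\frac{2k\epsilon}{3zr}\beta_{k-1}\beta_{k+1}$.
\item The other pairs give nothing, since $e_{k-j}e_{k+j}/e_k^2=\bO(\epsilon^{j^2})$.
\end{itemize}
Hence
\begin{equation}\label{three-term}
\beta_{k-1}\beta_{k+1}=\beta_k^2+\bO(\epsilon^{1-2a}).
\end{equation}
With $a=1/4$, induction shows that every $\beta_k$ tends to $1$. We may therefore take $a=0$, and the same induction gives $\beta_k=1+\bO(\epsilon)$.

Now let $c=1$ and $w_0=\bO(\epsilon^{-L})$. The term $k=L+2$ of \eqref{series} is $\bO(\epsilon e_{L+1})$. By \eqref{cauchy} with $K=L+2$, the later terms sum to $\bO(\epsilon^{-1/4}e_{L+3})=\bO(\epsilon e_{L+1})$. For $k\le L+1$, the $k$th elementary symmetric function of $w_0,\dots,w_L$ is $e_k(1+\bO(\epsilon))$. The formula follows.
\end{proof}

\subsection{Asymptotic formulae along the edge}
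Let $\tau_m$ denote $\tau(x;1)$ regarded as a function of $y$, so that $(\log\tau_m)_{yy}=\pw_m-W_m^\sharp$. For a chain of solutions linked by \eqref{down}, equation \eqref{PW} gives $W_{m+1}-W_m=(P_m)_y$ and $W_{m-1}-W_m=(Q_m)_y$. This applies to the rational chain and, by Lemma~\ref{lem:HM}, to the chain marked $\sharp$. Subtracting and integrating twice from $+\infty$, we obtain
\begin{equation}\label{ratio}
\pu_m=U_m^\sharp\frac{\tau_{m+1}}{\tau_m},\qquad \pv_m=V_m^\sharp\frac{\tau_{m-1}}{\tau_m}.
\end{equation}
At fixed $y$, the derivative of $N\phi(N^{-2/3}y)$ with respect to $N$ is $\phi-\frac23xr=-\log(-q)$. Hence, on compact subsets of $\Pi$,
\begin{equation}\label{shift}
\text{replacing $m$ by $m\pm1$ at fixed $y$ multiplies $w_n$ by $q^{\pm1}(1+\bO(\epsilon))$.}
\end{equation}

\begin{theorem}[$\pu_m$ and $\pv_m$ along an edge]\label{thm:UV}
Fix $\sigma,\delta,M>0$ and an integer $L\ge2M$. With $z,q,\phi,\mu,w_n$ as in \eqref{cubic}, \eqref{defs} and \eqref{wn}, put
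\[
\mathcal A_\pm:=1+(1-q^{\pm1})\sum_{n=0}^Lq^{\pm n}\frac{w_n}{1-w_n}.
\]
Let $x\in\mathcal S_\sigma$ satisfy $\Re\phi(x)\ge-2Mm^{-1}\log m$ and lie at distance at least $\delta\epsilon$ from the solutions of $w_n=1$, $0\le n\le L$. Then, uniformly in such $x$ as $m\to\infty$,
\begin{align*}
m^{-2m/3}e^{-m\mu}\pu_m&=(-1)^me^{z^3-1/3}\big(\mathcal A_++\bO(m^{-1})\big),\\
m^{2(m-1)/3}e^{m\mu}\pv_m&=(-1)^{m+1}\frac{e^{1/3-z^3}}{6z}\big(\mathcal A_-+\bO(m^{-1})\big).
\end{align*}
\end{theorem}
\begin{proof}
Take $h$ from Lemma~\ref{lem:geometry}(c), and use a slightly larger value to define $\Pi$.

Suppose first that $|\Im x|\ge h$, or that $|\Im x|<h$ and $\Re x$ exceeds a large constant. Then $\Re\phi\ge c_0|x|^{3/2}$, the functions $q^{\pm1}$ are bounded, and $w_n$, $rw_n$ and $E$ are $\bO(\epsilon)$. So it suffices to prove \eqref{outer} for the rational functions. In the first case, rotate $x$ by $\pm2\pi/3$ into the half-plane of Proposition~\ref{prop:outer}. This respects \eqref{outer}, because $y^{-m}\pu_m$ and $xz$ are functions of $x^3$. In the second case use \eqref{ratio}: by \eqref{small-tau} and Cauchy's estimate, $\log\tau_j$ and $D\log\tau_j$ are $\bO(\epsilon)$ for $j=m,m\pm1$.

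The remaining $x$ lie in a compact subset of $\Pi$ and satisfy $w_0=\bO(\epsilon^{-L})$. For bounded $\xi$,
\begin{equation}\label{local}
w_n(x+\epsilon\xi)=w_n(x)e^{-r(x)\xi}(1+\bO(\epsilon)).
\end{equation}
If $w_n(x)\to1$ along a sequence, Hurwitz's theorem would give a solution of $w_n=1$ within $o(\epsilon)$ of $x$. Hence $|1-w_n|\ge c_0(1+|w_n|)$ for $n\le L$. Proposition~\ref{prop:product} and \eqref{shift} now give
\begin{equation}\label{pi-product}
\frac{\tau_{m\pm1}}{\tau_m}=\prod_{n=0}^L\pi_n+\bO(\epsilon),\qquad \pi_n:=\frac{1-q^{\pm1}w_n}{1-w_n}.
\end{equation}
Write the product as $1+\sum_n(\pi_n-1)\prod_{j<n}\pi_j$. For $j<n$,
\[
(\pi_n-1)(\pi_j-q^{\pm1})=\frac{(1-q^{\pm1})^2w_n}{(1-w_n)(1-w_j)}=\bO(w_n/w_j)=\bO(\epsilon).
\]
So each such $\pi_j$ may be replaced by $q^{\pm1}$, and the product is $\mathcal A_\pm+\bO(\epsilon)$. Now apply \eqref{ratio} and \eqref{outer}.
\end{proof}

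\begin{theorem}[$\pp_m$ and $\pq_m$ along an edge]\label{thm:PQ}
Keep the hypotheses of Theorem~\ref{thm:UV}, and put
\[
\mathcal B_\pm:=\pm z+r\sum_{n=0}^L\Big(\frac{q^{\pm1}w_n}{1-q^{\pm1}w_n}-\frac{w_n}{1-w_n}\Big).
\]
Then $m^{-1/3}\pp_m=\mathcal B_++\bO(m^{-1})$, uniformly for those $x$ at distance at least $\delta\epsilon$ from the zeros of $\mathcal A_+$. Likewise $m^{-1/3}\pq_m=\mathcal B_-+\bO(m^{-1})$, uniformly for those $x$ at distance at least $\delta\epsilon$ from the zeros of $\mathcal A_-$.
\end{theorem}
\begin{proof}
The first part of the preceding proof leaves only the compact region, where $q$ stays away from $0$, $1$ and $\infty$. Suppose that $q^{\pm1}w_n(x)\to1$ along a sequence on which $x$ converges. By \eqref{local}, $\mathcal A_\pm(x+\epsilon\xi)$ then tends to $q^{\pm n}(1-e^{-r\xi})/(1-q^{\mp1}e^{-r\xi})$ for small $\xi$. Hurwitz's theorem gives a zero of $\mathcal A_\pm$ within $o(\epsilon)$ of $x$, which is excluded.

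Thus all $\pi_n$ and $1/\pi_n$ are bounded on a disk of radius $c_0\epsilon$ about $x$, and the error in \eqref{pi-product} is a relative error on that disk. Cauchy's estimate and $Dw_n=-rw_n(1+\bO(\epsilon))$ give
\[
D\log(\tau_{m\pm1}/\tau_m)=\sum_{n=0}^LD\log\pi_n+\bO(\epsilon)=\mathcal B_\pm\mp z+\bO(\epsilon).
\]
Take logarithmic derivatives in \eqref{ratio} and use \eqref{outer}.
\end{proof}

\begin{remark}
The notation of \cite{BM2} translates as follows, with the same $\mu$:
\[
z_*=z,\quad S=-2z,\quad r_*=r,\quad \tfrac14i\Delta=\psi_0,\quad t_*^2=-q,\quad 2\mathfrak d=\phi,\quad \mathcal H_n=\frac{1+w_n}{1-w_n}.
\]
The integrals that define $\mathfrak d$ and $\mu$ there are evaluated by the substitution $\zeta=-z+2\psi_0\sinh u$. By \eqref{identities}, $e^{-\mu/2}\psi_0=e^{z^3}$, $e^{\mu/2}\psi_0=e^{-z^3}/(6z)$, and
\begin{align*}
\psi_0\mathcal A_\pm&=\frac{i\Delta}4+\frac{r_*(r_*\mp S)}{i\Delta}\sum_{n=0}^L(-1)^nt_*^{\pm2n}(\mathcal H_n-1),\\
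\mathcal B_\pm&=\pm z_*+\sum_{n=0}^L\Big[-\frac{r_*}2(\mathcal H_n-1)+\frac{2r_*(r_*\mp S)^2(\mathcal H_n-1)}{\Delta^2-4r_*(r_*\mp S)(\mathcal H_n-1)}\Big].
\end{align*}
These are the expressions in \cite[Theorems 1 and 2]{BM2}.
\end{remark}

\begin{remark}\label{rem:corrections}
Our statements differ from those in the June 2014 arXiv version of \cite{BM2} in two ways, and both changes are necessary.

First, the sums are written there with $L=\infty$. For fixed $m$ and $x$, however, the factorial in \eqref{wn} makes $w_n\to\infty$. Since $q<-1$ for $x>0$, the terms of $\mathcal A_+$ do not tend to zero. The series must therefore be read asymptotically, which is what allowing every fixed $L\ge2M$ expresses.

Second, the error for $\pv_m$ is stated there as an absolute one. This agrees with Theorem~\ref{thm:UV} for bounded $x$, but it cannot hold uniformly as $x\to+\infty$. In that limit the scaled function and its approximation grow linearly, while their ratio tends to $e^{-1/3}(m/N)^{2(m-1)/3}\ne1$ by \eqref{large-y}.
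\end{remark}

\section{Analysis at a corner of $T$}\label{sec:corner}
\subsection{A composite approximation}
We use the root $z$ of Lemma~\ref{lem:geometry}(a). Put $\psi_c:=\psi_0(x_c)$, so that $\psi_c^2=-6^{-2/3}$. Taylor expansion gives
\begin{equation}\label{taylor}
F(\psi_c+\Phi,x)=12\psi_c\Phi^2-\tfrac13\psi_c(x-x_c)+\bO(|\Phi|^3+\rho|\Phi|).
\end{equation}
With $Y$ and $Y_0$ from (F3), define
\[
\gamma:=2^{1/15}3^{-1/3},\qquad t:=\gamma\epsilon^{-4/5}(x-x_c),\qquad \Phi:=-2^{-1/5}\psi_c\epsilon^{2/5}Y(t).
\]
The Painlev\'e-I equation says exactly that $D^2\Phi=12\psi_c\Phi^2-\frac13\psi_c(x-x_c)$. Replacing $Y$ by $Y_0$ gives $\Phi_0:=6^{-2/3}\psi_c(x_c-x)^{1/2}$, a zero of the right side. Hence $v:=\Phi-\Phi_0$ satisfies
\begin{equation}\label{v-eq}
D^2v=24\psi_c\Phi_0v+12\psi_cv^2-D^2\Phi_0.
\end{equation}

\begin{proposition}\label{prop:corner}
There are $C,C_1>0$ such that, for large $m$, the function $\psi_m$ is analytic on the half-plane $\Omega:=\{\Re x<x_c-C_1\epsilon^{4/5}\}$ and satisfies
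\[
|\psi_m-\psi_0-v|\le\omega:=C\epsilon^2(\rho^{-3/2}+\rho^{-1}).
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:shadow} on vertical lines, with $\chi=\psi_0+v$. On $\Omega$ we have $\epsilon^2\rho^{-5/2}\le C_1^{-5/2}$. For large $C_1$, (F3) shows that $v$ is analytic with $v=\bO(\epsilon^2\rho^{-2})$, and so $|v|\le\rho^{1/2}$. The expansions of $z$ at $x_c$ and at infinity give, throughout $\Re x<x_c$,
\[
\psi_0-\psi_c=\bO(\rho^{1/2}),\qquad(\psi_0-\Phi_0)''=\bO(\rho^{-1}),\qquad r^2=24\psi_c\Phi_0+\bO(\rho).
\]
By \eqref{v-eq},
\[
D^2\chi-F(\chi,x)=D^2(\psi_0-\Phi_0)+(24\psi_c\Phi_0-r^2)v-\big[F(\psi_0+v,x)-r^2v-12\psi_cv^2\big].
\]
The bracket is $\bO(\rho^{1/2}v^2)$, so all three terms are $\bO(\epsilon^2\rho^{-1})$, with constants independent of $C_1$. Since $\lambda\ge c_0\min(1,\rho^{1/2})$, condition (i) holds for large $C$.

Both $\epsilon^2\omega_{ss}/\omega$ and the left side of (iii) are $\bO(\epsilon^2\rho^{-2}+\epsilon^2)$, because $F_{\psi\psi}=\bO(\jx^{1/2})$. This is $\bO((C_1^{-5/2}+\epsilon^2)\lambda)$. So (ii) and (iii) hold for large $C_1$ and small $\epsilon$, as does $\omega\le|\chi|/2$.

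For fixed $m$ we have $\psi_m-\chi=\bO(x^{-2})$ at infinity. As in Proposition~\ref{prop:outer}, uniqueness on a half-plane far to the left identifies the solution with $\psi_m$.
\end{proof}

\subsection{Asymptotic formulae at the corner}
\begin{theorem}[$\pu_m$, $\pv_m$, $\pp_m$ and $\pq_m$ at a corner]\label{thm:corner}
Let $Y$ be the real tritronqu\'ee solution, let $H:=\frac12(Y')^2-2Y^3-tY$, and let $\mathcal K\subset\mathbb C$ be a compact set containing no pole of $Y$. As $m\to\infty$, uniformly for $t=2^{1/15}3^{-1/3}m^{4/5}(x-x_c)\in\mathcal K$,
\begin{align}
\Big(\frac m6\Big)^{-2m/3}e^{1/2-m/3}e^{m(x-x_c)/6^{1/3}}\pu_m&=1+2^{2/5}m^{-1/5}H(t)+\bO(m^{-2/5}),\label{cU}\\
\Big(\frac m6\Big)^{2(m-1)/3}e^{m/3-1/2}e^{-m(x-x_c)/6^{1/3}}\pv_m&=1-2^{2/5}m^{-1/5}H(t)+\bO(m^{-2/5}),\label{cV}\\
m^{-1/3}\pp_m&=-6^{-1/3}-2^{7/15}3^{-1/3}m^{-2/5}Y(t)+\bO(m^{-3/5}),\label{cP}\\
m^{-1/3}\pq_m&=6^{-1/3}+2^{7/15}3^{-1/3}m^{-2/5}Y(t)+\bO(m^{-3/5}).\label{cQ}
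\end{align}
\end{theorem}
\begin{proof}
We keep $t=\gamma\epsilon^{-4/5}(x-x_c)$, which differs from the variable in the statement by $\bO(\epsilon)$. Fix a real $t_0<-\gamma C_1-1$. The points of $\mathcal K$ can be joined to $t_0$ by paths of bounded length that stay a fixed distance from the poles of $Y$.

Write $\psi_m=\psi_c(1-2^{-1/5}\epsilon^{2/5}Z(t))$. Since $\psi_0=\psi_c+\Phi_0+\bO(\rho)$, Proposition~\ref{prop:corner} gives $Z=Y+\bO(\epsilon^{2/5})$ for $|t-t_0|\le1$. Hence also $Z'(t_0)=Y'(t_0)+\bO(\epsilon^{2/5})$. By \eqref{taylor}, $Z''=6Z^2+t+\bO(\epsilon^{2/5})$ while $Z$ and $t$ are bounded. Gronwall's inequality then gives $(Z,Z')=(Y,Y')+\bO(\epsilon^{2/5})$ along the paths. There
\[
\frac1{6\psi_m^2}=z_c-2^{2/5}\gamma\epsilon^{2/5}Y+\bO(\epsilon^{4/5}),\qquad\frac{D\psi_m}{\psi_m}=\bO(\epsilon^{3/5}),
\]
and \eqref{cP} and \eqref{cQ} follow from \eqref{PQ}.

Next we evaluate \eqref{U-exact} at $t_0$. Treating $\rho\le1$ and $\rho\ge1$ separately, Proposition~\ref{prop:corner} gives
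\[
\frac1{6\psi_m^2}-z=-2^{2/5}\gamma\epsilon^{2/5}(Y-Y_0)+\bO(\epsilon^2\rho^{-3/2})\qquad\text{on }\Omega.
\]
We have $H'=-Y$ and $(4Y_0^3)'=-Y_0$. Also $H-4Y_0^3=\frac12(Y')^2-6Y_0(Y-Y_0)^2-2(Y-Y_0)^3$, which tends to $0$ as $t\to-\infty$. Hence at $t_0$
\[
J=2^{2/5}\epsilon^{1/5}(H-4Y_0^3)+\bO(\epsilon^{3/5}).
\]
Similarly $\mu'=z=z_c-2^{2/5}\gamma\epsilon^{2/5}Y_0+\bO(\rho)$, so at $t_0$
\[
m\big(\mu(x)-\mu(x_c)-z_c(x-x_c)\big)=2^{2/5}\epsilon^{1/5}\cdot4Y_0^3+\bO(\epsilon^{3/5}).
\]
The other factors in \eqref{U-exact} are given by
\[
e^{\mu(x_c)}=-6^{-2/3}e^{1/3},\qquad N^{2m/3}e^{z^3}\psi_m/\psi_0=m^{2m/3}e^{-1/2}(1+\bO(\epsilon^{2/5})).
\]
Thus the logarithm of the left side of \eqref{cU} equals $2^{2/5}\epsilon^{1/5}H+\bO(\epsilon^{2/5})$ at $t_0$. By \eqref{cP}, its $t$-derivative along the paths is $2^{2/5}\epsilon^{1/5}H'+\bO(\epsilon^{2/5})$. Integrating and exponentiating proves \eqref{cU}.

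Finally, the product of the left sides of \eqref{cU} and \eqref{cV} is $-(6N/m)^{2/3}\psi_m^2=1+\bO(\epsilon^{2/5})$. This proves \eqref{cV}.
\end{proof}

\appendix
\section{Proofs of three lemmas}
\subsection{Proof of Lemma~\ref{lem:geometry}}\label{app:geometry}
(a) If $|x|>|x_c|$ and $|z|=|z_c|$, then $|3z^3-1|\le\frac32<|xz|$. By Rouch\'e's theorem exactly one root satisfies $|z|<|z_c|$, and it is analytic in $x$. Its expansion at $x_c$ follows from $x_c-x=9(z-z_c)^2+\bO((z-z_c)^3)$. Now
\[
-r^2=6(z_c^2-z^2)+\tfrac23(x_c-x).
\]
For $\Re x\le x_c$, the real part is positive except at $x_c$, and is at least $6z_c^2-o(1)$ at infinity. Near $x_c$ we have $-r^2=4|z_c|(x_c-x)^{1/2}+\bO(\rho)$. This gives the lower bound.

(b) Regard $x=z^{-1}-3z^2$ and $\frac32r^2=z^{-1}+6z^2$ as functions of $z$, and write $z^{-1}=a+ib$. Then
\[
\Im x=b+\frac{6ab}{(a^2+b^2)^2},\qquad \tfrac32\Re(r^2)=a+\frac{6(a^2-b^2)}{(a^2+b^2)^2}.
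\]
If $a=0$ then $\Re(r^2)<0$. If $a>0$ and $\Re(r^2)=0$, then $s:=a/|b|$ lies in $(0,1)$, and elimination gives
\[
|\Im x|^3=\frac6{s(1-s^4)^2}\ge\frac{243\sqrt3}{32}=h_c^3,
\]
the minimum being at $s=3^{-1/2}$. Therefore $z\mapsto x$ maps the set $\{\Re z>0,\ \Re(r^2)>0,\ |\Im x|<h_c\}$ properly to the strip. Its derivative $-3r^2/(2z)$ does not vanish there, so it is a covering. The strip is simply connected, so the inverse branch that is positive on $\mathbb R$ is analytic on it and has $\Re(r^2)>0$. At the right end $z\sim1/x$ and $r^2\sim2x/3$. At the left end $z\sim(-x/3)^{1/2}$ and $r^2\sim-4x/3$. This gives the uniform bound.

(c) The domains in (a) and (b) cover $\mathcal S_0$. Their overlap in $\mathcal S_0$ is connected, and the two roots agree for large positive $x$.

By reflection it suffices to treat $\Im x>0$. Rotating (a) shows that $\Re(e^{-i\pi/3}r^2)>0$, and hence $\Re r>0$, on the half-plane $\Re(xe^{-i\pi/3})>|x_c|$. On the ray $\arg x=\pi/3$, $|x|>|x_c|$, we have $\arg r=\pi/6$, so $d\phi=r\,dx$ is imaginary. At the endpoint of the ray, $r=0$ and $q=1$. Thus $\Re\phi=0$ on the ray.

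Every $x\in\mathcal S_0$ with $\Im x\ge h_c$ is reached from this ray by moving horizontally to the right. It therefore satisfies $\Re(xe^{-i\pi/3})>|x_c|$ and $\Re\phi>0$. On a bounded part of $\overline{\mathcal S_\sigma}$, compactness extends both inequalities, with a margin, to $\Im x\ge h$ for some $h<h_c$. For large $x\in\mathcal S_\sigma$ with $\Im x>0$, use $\Re(xe^{-i\pi/3})\ge|x|/2$ and $\phi\sim(2x/3)^{3/2}$.\qed

\subsection{Proof of Lemma~\ref{lem:shadow}}\label{app:shadow}
Consider first the linear equation $D^2v=r^2v+g$, with $g$ analytic and $|g|\le\lambda\omega/2$. Along one of the lines, wherever $v\ne0$,
\[
\epsilon^2|v|_{ss}\ge\epsilon^2\frac{\Re(\bar vv_{ss})}{|v|}\ge\lambda|v|-|g|.
\]
By (ii), $\epsilon^2(|v|-\omega)_{ss}\ge\lambda(|v|-\omega)$, so $|v|-\omega$ has no positive local maximum. When $g=0$ the same holds for $|v|$. Hence the problem with zero boundary values on $|s|\le n$ has a unique solution, and $|v|\le\omega$.

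As $n\to\infty$, a subsequence converges to a solution on the whole line with $|v|\le\omega$. There is only one bounded solution, because the modulus of a difference of two is bounded, convex, and strictly convex where positive. So the whole sequence converges. The values at $s=0$ are analytic in the midpoint $x_0$ and uniformly bounded, so their limit is analytic on $\Omega$. By uniqueness it restricts to the bounded solution on each line. We have thus solved the linear equation on $\Omega$, with $\sup|v/\omega|\le2\sup|g/(\lambda\omega)|$.

For $\psi=\chi+v$, equation \eqref{psi-eq} is the linear equation with $g=F(\chi+v,x)-r^2v-D^2\chi$. By (i) and (iii), the resulting map sends the set of analytic functions with $|v|\le\omega$ into itself, and contracts the norm $\sup|v/\omega|$ by the factor $1/2$.\qed

\subsection{Proof of Lemma~\ref{lem:growth}}\label{app:growth}
By the maximum principle in $c$, we may assume that $|cw_0(x_0)|=\epsilon^{-K}$ at the point $x_0\in X$ in question. It suffices to show that every sequence of such data with $m\to\infty$ has a subsequence on which the bound holds.

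Put $\Lambda:=\log(1/\epsilon)$ and $x=x_0-\epsilon(s-K\Lambda)/r(x_0)$. Primes now denote $d/ds$, and the point of interest is $s=K\Lambda$. For $s=\bO(\Lambda)$ we have $x-x_0=\bO(\epsilon\Lambda)$ and $|cw_0|=e^{\Re s}(1+o(1))$. While $f',f'',f'''$ are bounded, \eqref{E1} and \eqref{E2} read
\begin{equation}\label{frozen}
f''''=f''-6(f'')^2+\bO(\epsilon\Lambda),\qquad(f''')^2=(f'')^2-4(f'')^3+\bO(\epsilon\Lambda).
\end{equation}
Let $A:=f''+f'''$, $B:=f''-f'''$ and $\nn:=\max(|A|,|B|)\ge|f''|$. Then
\begin{equation}\label{AB}
A'=A+\bO(\nn^2+\epsilon\Lambda),\qquad B'=-B+\bO(\nn^2+\epsilon\Lambda),\qquad AB=\tfrac12(A+B)^3+\bO(\epsilon\Lambda).
\end{equation}
Fix a small $\theta>0$ and put $\nu:=\epsilon^{1/2}\Lambda$. Constants in $\bO(\theta)$ are independent of $\theta$, while those in $\bO_\theta(1)$ may depend on it. We move along the real $s$-axis, alternating between two kinds of step.

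\emph{Quiet intervals.} Suppose that $a<K\Lambda$, $\nn(a)<\theta$ and $|f'(a)|\le K+2$. Let $b$ be the first point of $(a,K\Lambda]$ where $\nn=\theta$, or $b=K\Lambda$ if there is none. Assume for the moment that $|f'|\le K+3$.

Where $\nu\le\nn\le\theta$, the last equation in \eqref{AB} gives $|AB|\le\nn^2/2$. So one of $|A|,|B|$ is at least twice the other, and
\[
(\log\nn)'=1+\bO(\theta)\ \text{ if $A$ dominates},\qquad(\log\nn)'=-1+\bO(\theta)\ \text{ if $B$ dominates}.
\]
The dominant variable cannot change while $\nn\ge\nu$. Hence $\nn\le\nu$ on $[a,b]$, except possibly on an initial stretch of exponential decay and a final stretch of exponential growth. It follows that $\int\nn\,ds=\bO(\theta+\nu\Lambda)=\bO(\theta)$, and so
\begin{equation}\label{slope}
f'=f'(a)+\bO(\theta)\quad\text{on }[a,b].
\end{equation}
By continuity this also justifies the assumption $|f'|\le K+3$.

If $\nn(b)=\theta$, then $A$ dominates at $b$. If in addition $B$ dominates at $a$ and $\nn(a)\ge\theta^3$, then both stretches are present and both reach the level $\nu$. Since $\log(1/\nu)\sim\Lambda/2$, in that case
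\begin{equation}\label{length}
b-a\ge(1-\bO(\theta))\Lambda.
\end{equation}

\emph{Crossings.} Suppose that $\nn(b)=\theta$. Pass to a subsequence on which $(f',A,B)(b)$ converges. In the limit, $AB=\frac12(A+B)^3$, $|A|=\theta$ and $|B|\le\theta/2$. Put $\zeta_0:=-B/A$ and $\zeta:=\zeta_0e^{s-b}$. The solution of $f''''=f''-6(f'')^2$ with these data is $\log(1-\zeta)$ plus an affine function of $s$, and for it
\[
A=-\frac{2\zeta}{(1-\zeta)^3},\qquad B=\frac{2\zeta^2}{(1-\zeta)^3}.
\]
In particular $|\zeta_0|\asymp\theta$. Let $\tilde a:=b+3\log(1/\theta)$. Choose a rectangle of fixed size around $[b,\tilde a]$, with vertical sides through $b$ and $\tilde a$, whose boundary avoids the points where $\zeta=1$. By \eqref{frozen} and continuous dependence, $(f',f'',f''')$ converges along this boundary to the values for the explicit solution.

Thus $\tau/\tau|_{s=b}$ is $\bO_\theta(1)$ on the boundary, and by the maximum principle also on $[b,\tilde a]$. At $\tilde a$ we have $|\zeta|\asymp\theta^{-2}$. So $B$ dominates there, $\nn(\tilde a)\asymp\theta^2$, and $f'(\tilde a)=f'(b)+1+\bO(\theta)$.

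\emph{Conclusion.} By \eqref{small-tau} and Cauchy's estimates, there is a negative $a_0=\bO_\theta(1)$ at which $|f|$, $|f'|$ and $\nn$ are less than $\theta$. Starting there, alternate quiet intervals $[a_j,b_j]$ and crossings $[b_j,a_{j+1}]$ until $K\Lambda$ is reached. By \eqref{slope}, \eqref{length} and induction, $f'=j+\bO(\theta)$ on $[a_j,b_j]$, and crossing number $j$ begins at
\[
b_j\ge j(1-\bO(\theta))\Lambda-\bO_\theta(1).
\]
For small $\theta$, only the crossings $j\le K$ can occur, so the condition $|f'(a_j)|\le K+2$ is always met.

On quiet intervals $(\log|\tau|)'=\Re f'$, and each crossing raises $\log|\tau|$ by at most $\bO_\theta(1)$. Summing over the crossings that occur,
\[
\log|\tau(x_0;c)|\le\sum_j(K\Lambda-b_j)+\bO(\theta)\Lambda+\bO_\theta(1)\le\Big(\frac{K(K+1)}2+\bO(\theta)\Big)\Lambda+\bO_\theta(1).
\]
Choosing $\theta$ small and then $m$ large proves the lemma.\qed

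\end{document}
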